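\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Invariant embeddings along a Hilbert path]{Invariant embeddings of
amenable planar graphs along a Hilbert path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Tim\'ar proved that a one-ended unimodular random planar graph can
be drawn in the Euclidean plane in an isometry-invariant, locally finite way
exactly when it is invariantly amenable, and that the same holds for tilings. We
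give a short proof that starts from the definition of amenability and produces
the drawing and the tiling at once. The vertices are numbered by the integers
and placed along a stationary Hilbert path in $\Z^2$. This placement is then
extended, disc by disc, to a homeomorphism from the surface of the graph onto
the plane. No assumption on the expected degree is needed, and all tiles can be
given area $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

An isometry-invariant random drawing of a graph in the plane, viewed from a
typical vertex, gives a unimodular random planar graph. Which one-ended graphs
arise in this way? Benjamini and Tim\'ar \cite[Theorem 1.1]{BT} found the
answer, and the purpose of this note is to prove their theorem more simply. The
terms in it are defined in the next subsection.

\begin{theorem}\label{main}
For a unimodular random graph $(G,o)$ that is almost surely planar and
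one-ended, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is invariantly amenable.
\item[(b)] $G$ has an isometry-invariant locally finite embedding in $\R^2$.
\item[(c)] $G$ is represented by an isometry-invariant locally finite tiling of
$\R^2$.
\end{enumerate}
The embedding can be chosen so that the edges are broken lines and the vertices
form a congruent copy of $\Z^2$.
\end{theorem}

In \cite{BT} the graph is also assumed to be ergodic and of finite expected
degree. We use neither hypothesis. With a short addition, the proof also gives a
tiling whose tiles all have area $1$ (Proposition \ref{area}), which was
expected but not proved in \cite[Section 4]{BT}. The results of that paper on
the hyperbolic plane are not discussed here.

The idea is as follows. Take a square for each vertex of $G$ and glue the
squares along the edges of $G$. The resulting surface $\Sigma$ already carries a
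drawing and a tiling, so all we need is an equivariant homeomorphism
$\Sigma\to\R^2$. Amenability provides a nested family of finite vertex sets,
each of which forms a disc in $\Sigma$, and we can number the vertices by $\Z$
so that these sets become intervals. Now take an independent bi-infinite
Hamiltonian path in $\Z^2$. The unit squares along \emph{any} interval of this
path form a disc, because the two remaining tails connect every other square to
infinity. So $\Sigma$ and $\R^2$ are exhausted by discs with the same pattern of
nesting, and we match these discs one at a time.

\subsection{Definitions}

As in \cite{BT}, graphs are simple, connected and locally finite. An infinite
graph is \emph{one-ended} if the removal of any finite vertex set leaves exactly
one infinite component. A random rooted graph $(G,o)$, possibly decorated, is
\emph{unimodular} if it obeys the Mass Transport Principle (MTP):
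\[
\E\sum_{x\in V(G)}F(G,o,x)=\E\sum_{x\in V(G)}F(G,x,o)
\]
for all nonnegative Borel functions $F$ of doubly rooted isomorphism classes. It
is \emph{(invariantly) amenable} if for each $\varepsilon>0$ it has a unimodular
decoration by a vertex set $U$ such that $\Prob(o\in U)<\varepsilon$ and all
components of $G\setminus U$ are finite.

We use the basic properties of unimodularity freely; see \cite{AL}. It is
preserved by local weak limits and by random decoration rules that ignore the
root. Countably many unimodular decorations, sampled independently given the
graph, are jointly unimodular. A property that almost surely holds at the root
almost surely holds at every vertex.

An \emph{embedding} draws the vertices as distinct points and the edges as arcs
that meet only at common endpoints. A \emph{tiling} is a family of disjoint
connected open polygons whose closures cover $\R^2$; two tiles are adjacent when
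their boundaries share a segment. As in \cite[Definition 1]{T2}, a polygon may
be unbounded and have infinitely many sides. Example \ref{unbounded} shows that
this has to be allowed. An embedding or tiling is \emph{locally finite} if
bounded sets meet only finitely many edges or tiles.

An invariant random embedding is a graph $\Gamma$ on an invariant point process
$\Pi$. An invariant tiling with tiles of finite area gives such a graph too,
once an independent uniform point is chosen in each tile. In either case we say
that it \emph{represents} $(G,o)$, or is an embedding or tiling \emph{of}
$(G,o)$, if $\Pi$ has intensity $\lambda\in(0,\infty)$ and the Palm version of
$\Gamma$ has the law of $(G,o)$. That is,
\begin{equation}\label{palm}
\E\sum_{p\in\Pi\cap B}f(\Gamma,p)=\lambda\,|B|\;\E f(G,o)
\end{equation}
for all Borel sets $B\subset\R^2$ and all Borel functions $f\ge0$ of rooted
graphs. Here $|B|$ is the area of $B$.

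A \emph{rotation system} $\sigma$, or combinatorial embedding, assigns to each
vertex a cyclic order of its neighbors. We call it \emph{planar} if its
restriction to each finite connected subgraph is induced by a drawing of that
subgraph in the oriented sphere. Piecewise linear is abbreviated to PL. From
topology we need only textbook facts about surfaces \cite{MT,Mo}.

\subsection{Connections to past research}

The proof in \cite{BT} rests on three other theorems of Tim\'ar. These are the
existence of a unimodular planar rotation system, obtained through the Tutte
decomposition of infinite graphs \cite{T3}; the existence of a one-ended
unimodular spanning tree \cite{T1}; and the representation of one-ended trees by
invariant tilings \cite{T2}. After a reduction to bounded degrees, the edges are
routed through the tiles of the tree. A further construction, with conformal
maps in the infinite faces, turns the embedding into a tiling. Tim\'ar and
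T\'oth \cite{TT} extended the embedding theorem to graphs with several ends,
following the same strategy in the Euclidean case. We use none of these results.
The rotation system comes from a weak limit, and no spanning tree, degree
reduction or conformal map appears.

Several of our ingredients have precedents. The inductive step of \cite{BT}
also matches two spheres with holes, as our Lemma \ref{extend} does. Passing
from unimodularity to invariance through a copy of $\Z^d$ on the vertex set is
the method of \cite{T2}. Closest in spirit to Section \ref{s:homeo} is the
theorem of Berm\'udez and Hector \cite{BH} that a hyperfinite Borel lamination
by planes is defined by a locally free action of $\R^2$. It too is proved by
successive approximation on compact pieces of the leaves. Nested exhaustions of
this kind are called toasts in Borel dynamics \cite{GJKS}. Ordering the classes
of a finite exhaustion to get a copy of $\Z$ is a standard device (see
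\cite{HP} for point processes), and infinite versions of Hilbert's path
\cite{Hi} are familiar in symbolic dynamics (see \cite{Me}). What we add is the
use of such a path to copy an arbitrary nesting pattern into the plane, with one
lattice site per vertex. This makes both the invariance and the Palm version
immediate.

\section{Stationary enumerations of amenable graphs and of the lattice}

A \emph{hierarchy} in a graph $G$ is a family $\K$ of finite nonempty vertex
sets with the following properties.
\begin{enumerate}
\item[(H1)] Any two members are nested or disjoint.
\item[(H2)] All singletons are members, and every finite set lies in a member.
\item[(H3)] If $K\in\K$ and $|K|\ge2$, then both $K$ and its complement induce
connected subgraphs.
\end{enumerate}
The \emph{children} of $K$ are the maximal members properly contained in $K$.
When $|K|\ge2$, they partition $K$.

\begin{proposition}\label{enumerate}
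Let $(G,o)$ be unimodular, amenable, planar and one-ended. Then $(G,o)$ can be
realized on the vertex set $\Z$, with $o=0$, together with a planar rotation
system $\sigma$ and a hierarchy $\K$ consisting of intervals, in such a way that
the law of $(G,\sigma,\K)$ is invariant under the shifts of $\Z$.
\end{proposition}

\begin{proof}
Take jointly unimodular sets $U_1,U_2,\dots$ from the definition of amenability,
with $\Prob(o\in U_k)<2^{-k}$. By Borel--Cantelli, each vertex lies in only
finitely many of them. Call the components of $G\setminus\bigcup_{k\ge n}U_k$
the \emph{$n$-clusters}. Clusters are finite, any two of them are nested or
disjoint, and each finite set lies in an $n$-cluster for all large $n$.

\emph{The rotation system.} Independently for each $n$-cluster $C$, choose the
cyclic orders at the vertices of $C$ uniformly among those whose restriction to
$C$ is planar. At all other vertices choose independent uniform cyclic orders.
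This gives a unimodular rotation system $\sigma_n$. A finite ball admits only
finitely many choices of cyclic orders, so along a subsequence
$(G,o;(U_k)_k,\sigma_n)$ has a local weak limit $(G,o;(U_k)_k,\sigma)$, which is
unimodular. For each $r$, the probability that $\sigma_n$ is planar on the ball
of radius $r$ about $o$ tends to $1$. Hence $\sigma$ is almost surely planar.

\emph{The hierarchy.} For a cluster $C$, let $\hat C$ be the complement of the
unique infinite component of $G\setminus C$. This set is finite and connected,
and its complement is connected. Let $\K$ consist of the singletons and the sets
$\hat C$. Only (H1) needs checking. Let $C$ and $D$ be clusters. If
$C\subset\hat D$, then the complement of $\hat D$ is an infinite connected set
avoiding $C$, so $\hat C\subset\hat D$. The case $D\subset\hat C$ is symmetric.
In the remaining case $C$ and $D$ are disjoint, and each lies in the infinite
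component of the complement of the other. Then $\hat C$ is connected, avoids $D$
and contains $C$. So it lies in the infinite component of $G\setminus D$, and
$\hat C\cap\hat D=\emptyset$.

\emph{The numbering.} Order the children of each member of $\K$ uniformly at
random, independently. Compare two vertices by comparing the children in which
they lie, within the smallest member containing both. This is a unimodular
linear order in which every member is an interval. By (H2), only finitely many
vertices lie between any two. There is no first or last vertex, since otherwise
all vertices could send it unit mass, contradicting the MTP. So we may identify
the ordered vertex set with $\Z$, taking $o=0$. Finally, let $f\ge0$ be a
function of the decorated rooted graph, and let each vertex $v$ send the mass
$f(G,v+k)$ to $v+k$. The MTP gives $\E f(G,k)=\E f(G,0)$, which is shift
invariance.
\end{proof}

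By a \emph{Hamiltonian path} we mean a bijection $h:\Z\to\Z^2$ with $h(0)=0$
that takes consecutive integers to neighboring sites.

\begin{lemma}\label{hilbert}
There is a random Hamiltonian path $h$ such that $h(k+\cdot)-h(k)$ has the law
of $h$ for every $k\in\Z$.
\end{lemma}

\begin{proof}
The $n$th Hilbert path $H_n$ is a nearest-neighbor path that visits each site of
$\{0,\dots,2^n-1\}^2$ once, and visits the sites of each dyadic subsquare
consecutively \cite{Hi}. Choose a uniform time $t$ and set
$h_n(j)=H_n(t+j)-H_n(t)$ where this is defined. Any subsequential weak limit $h$
of the $h_n$ is an injective bi-infinite nearest-neighbor path with stationary
increments. Fix $z\in\Z^2$ and $m\le n$. With probability at least
$1-2^{-m}\|z\|_1$, the sites $H_n(t)$ and $H_n(t)+z$ lie in the same dyadic
square of side $2^m$, and then $z=h_n(j)$ for some $|j|<4^m$. This bound passes
to the limit. Letting $m\to\infty$ shows that $h$ is almost surely onto.
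\end{proof}

\section{Equivariant homeomorphisms onto the plane}\label{s:homeo}

This section is deterministic. A \emph{configuration} $\omega=(G,\sigma,\K,h)$
consists of a graph on $\Z$, a planar rotation system, a hierarchy of intervals,
and a Hamiltonian path. The shifted configuration $\theta^k\omega$ is obtained
by renaming each vertex $v$ as $v-k$ and replacing $h$ by $h(k+\cdot)-h(k)$.

For each vertex $v$, take a copy $\tau_v$ of the square $[-\frac12,\frac12]^2$.
Starting at its lower left corner, divide its boundary into $\deg v$ closed arcs
of equal length. Assign these arcs counterclockwise to the neighbors of $v$, in
the cyclic order given by $\sigma$, beginning with the least neighbor. For each
edge, glue the two corresponding arcs at constant speed and in opposite
directions.

The endpoints of the arcs fall into classes under this gluing, one class for
each face of $\sigma$. Around a finite class the squares close up into a disc.
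We discard the infinite classes. What remains is an oriented PL surface
$\Sigma$, in which each compact set meets only finitely many squares. For a
finite connected graph with at least one edge and a planar rotation system, the
same recipe gives a sphere, the squares being the faces of the dual map
\cite[Section 3.2]{MT}.

\begin{theorem}\label{homeo}
To every configuration $\omega$ one can measurably assign a PL homeomorphism
$\Phi_\omega:\Sigma\to\R^2$ that sends the center of each $\tau_v$ to $h(v)$ and
satisfies
\begin{equation}\label{equiv}
\Phi_{\theta^k\omega}=\Phi_\omega-h(k)\qquad(k\in\Z).
\end{equation}
Here the surfaces of $\omega$ and $\theta^k\omega$ are identified by the
renaming of vertices.
\end{theorem}

Let $\tau'_v=h(v)+[-\frac12,\frac12]^2\subset\R^2$. For $K\in\K$, define
\[
\Omega(K)=\operatorname{int}\bigcup_{v\in K}\tau_v\subset\Sigma,\qquad
\Omega'(K)=\operatorname{int}\bigcup_{v\in K}\tau'_v\subset\R^2 .
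\]
Concretely, $\Omega(K)$ is obtained by gluing the squares of $K$ along the edges
inside $K$ and then deleting the unglued arcs. On both sides, nested members
give nested sets and disjoint members give disjoint sets.

\begin{lemma}\label{discs}
For each $K\in\K$, both $\Omega(K)$ and $\Omega'(K)$ are homeomorphic to the
plane.
\end{lemma}

\begin{proof}
This is clear for singletons, so let $|K|\ge2$. Recall that a connected open
subset of the sphere is homeomorphic to the plane if its complement is nonempty
and connected.

The set $\Omega'(K)$ is connected because $K$ is an interval. Its complement in
$\R^2\cup\{\infty\}$ consists of $\infty$ and the closed squares along the two
tails of $h$, so it is connected too.

The set $\Omega(K)$ is connected by (H3). Again by (H3), there is a finite
connected set $L$, disjoint from $K$, that contains all neighbors of $K$ outside
$K$. The surface of the subgraph induced on $K\cup L$ is a sphere, and it
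contains a copy of $\Omega(K)$. The complement of this copy is the union of the
squares of $L$, which is connected.
\end{proof}

The next lemma is standard. A \emph{disc} will mean a closed PL disc.

\begin{lemma}\label{extend}
Let $\Omega,\Omega'$ be oriented PL surfaces homeomorphic to the plane, with
compact subsets $C\subset\Omega$ and $C'\subset\Omega'$. Let
$\phi_i:D_i\to D'_i$, $1\le i\le m$, be orientation-preserving PL homeomorphisms
from disjoint discs in $\Omega$ to disjoint discs in $\Omega'$. Then the
$\phi_i$ have a common extension to an orientation-preserving PL homeomorphism
$D\to D'$, where $D\subset\Omega$ and $D'\subset\Omega'$ are discs whose
interiors contain $C\cup\bigcup_iD_i$ and $C'\cup\bigcup_iD'_i$, respectively.
\end{lemma}

\begin{proof}
Choose any such discs $D,D'$ and any orientation-preserving PL homeomorphism
$\partial D\to\partial D'$. Removing the interiors of the $D_i$ and $D'_i$
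leaves two discs with $m$ holes, and an orientation-preserving PL homeomorphism
between their boundaries. Every such boundary map extends, by induction on $m$.
For $m=0$, extend by coning. For $m>0$, join a hole to the outer boundary by a
PL arc, and join the images of its endpoints by a PL arc in the other surface.
Map the first arc onto the second and cut both surfaces along these arcs. This
leaves $m-1$ holes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homeo}]
Define the \emph{core} of $\Omega(K)$ as follows. In each square $\tau_v$ with
$v\in K$, keep the points at distance at least $1/|K|$ from all points of that
square that are not in $\Omega(K)$. Define the core of $\Omega'(K)$ in the same
way. The cores are compact subsets of $\Omega(K)$ and $\Omega'(K)$.

By induction on $|K|$, we choose discs $D(K)\subset\Omega(K)$ and
$D'(K)\subset\Omega'(K)$ and an orientation-preserving PL homeomorphism
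$\phi_K:D(K)\to D'(K)$. If $K=\{v\}$, let $\phi_K$ be the translation from the
concentric square of side $\frac12$ in $\tau_v$ to the one in $\tau'_v$. If
$|K|\ge2$, then Lemma \ref{discs} allows us to apply Lemma \ref{extend} to
$\Omega(K)$ and $\Omega'(K)$, their cores, and the maps already chosen for the
children of $K$. Let $\phi_K$ be the resulting extension.

To make these choices equivariant, let the \emph{type} of $K=\{a,\dots,b\}$
record the following data, with $a$ subtracted from all vertex names: the
degrees of the vertices in $K$, the pairs of arcs glued within $K$, the members
of $\K$ contained in $K$, and the path $(h(v)-h(a))_{v\in K}$. The type
determines $\Omega(K)$, $\Omega'(K)-h(a)$, their cores, and the positions and
types of the children. There are only countably many types. We choose
$\phi_K-h(a)$ once and for all for each type, and use this choice wherever the
type occurs.

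Let $K_1\subsetneq K_2\subsetneq\cdots$ be the members containing $0$. Each
$\phi_{K_{n+1}}$ extends $\phi_{K_n}$, and $D(K_n)$ lies in the interior of
$D(K_{n+1})$. These discs cover $\Sigma$. Indeed, fix $v$. For large $n$, the
set $K_n$ includes every vertex whose square meets $\tau_v$ in $\Sigma$, so the
only points of $\tau_v$ missing from $\Omega(K_n)$ are its finitely many
discarded points. Hence any other point of $\tau_v$ is eventually in the core.
Likewise, the interiors of the $D'(K_n)$ increase to $\R^2$. So
$\Phi_\omega=\bigcup_n\phi_{K_n}$ is a PL homeomorphism from $\Sigma$ onto
$\R^2$.

The map $\Phi_\omega$ is measurable in $\omega$, since $\phi_{K_n}$ is
determined by the type and position of $K_n$. By (H2) it extends $\phi_K$ for
every $K\in\K$. In particular it sends the center of $\tau_v$ to $h(v)$, and
\eqref{equiv} holds because shifts do not change types.
\end{proof}

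\section{Proof of the main theorem}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} and {\rm(c)}]
Take $(G,\sigma,\K)$ from Proposition \ref{enumerate} and an independent path
$h$ from Lemma \ref{hilbert}. They form a random configuration $\omega$ whose
law is invariant under each $\theta^k$.

Draw $G$ in $\Sigma$ by joining the center of each square to the midpoints of
its arcs by straight segments. The open squares tile $\Sigma$, and two of them
share an arc exactly when their vertices are adjacent. Applying $\Phi_\omega$
gives a locally finite embedding of $G$ in $\R^2$, with vertex set $\Z^2$ and
broken lines as edges. It also gives a locally finite polygonal tiling with
adjacency graph $G$. Let $X=X(\omega)$ denote the embedding and the tiling
together. By \eqref{equiv}, $X(\theta^k\omega)=X(\omega)-h(k)$.

\emph{Invariance.} Fix $z\in\Z^2$. We have $h(k)=z$ exactly when the path of
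$\theta^k\omega$ is at $-z$ at time $-k$. Since $h$ is a bijection, every
measurable $F\ge0$ satisfies
\begin{align*}
\E F(X-z)&=\sum_{k\in\Z}\E\bigl[\one_{\{h(k)=z\}}F(X(\theta^k\omega))\bigr]\\
&=\sum_{k\in\Z}\E\bigl[\one_{\{h(-k)=-z\}}F(X(\omega))\bigr]=\E F(X).
\end{align*}
So $X$ is $\Z^2$-invariant. Let $\xi$ be uniform in $Q=[0,1)^2$ and let $\rho$
be uniform in the orthogonal group $O(2)$, independent of each other and of $X$.
Then $\rho(X+\xi)$ is invariant under all isometries.

\emph{Areas.} Let $T_z$ be the tile of $X$ containing $z\in\Z^2$. By invariance,
\[
\E|T_0|=\sum_{z\in\Z^2}\E|T_0\cap(Q-z)|=\sum_{z\in\Z^2}\E|T_z\cap Q|=1 .
\]
So almost surely all tiles have finite area.

\emph{The Palm version.} For the embedding let $p_z=z$, and for the tiling let
the $p_z$ be independent uniform points of the tiles $T_z$. Write $G_z$ for $G$
rooted at $h^{-1}(z)$, so that $G_0=(G,o)$. The law of the pair $(p_z-z,G_z)$
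does not depend on $z$. Therefore
\begin{align*}
\E\sum_{z\in\Z^2}\one_{\{\rho(p_z+\xi)\in B\}}f(G_z)
&=\E\Bigl[f(G_0)\sum_{z\in\Z^2}\one_{\{p_0+z+\xi\in\rho^{-1}B\}}\Bigr]\\
&=|B|\;\E f(G,o),
\end{align*}
where the last step integrates over $\xi$. This is \eqref{palm} with
$\lambda=1$.
\end{proof}

The converse is the easy direction, and we follow the argument of \cite{BT}.

\begin{proof}[Proof that each of {\rm(b)} and {\rm(c)} implies {\rm(a)}]
In both cases we have an invariant graph on a point process of finite intensity,
with Palm version $(G,o)$. Superimpose an independent, uniformly translated
square grid of mesh $R$, and let $U$ be the set of points that have a neighbor
in a different cell. The Palm version $(G,o;U)$ of this stationary decorated
graph is unimodular, by the mass transport principle for Palm measures (see
\cite[Example 9.5]{AL}). Each component of $G\setminus U$ lies in a single cell,
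so it is finite. The root has finitely many neighbors, so $\Prob(o\in U)\to0$ as
$R\to\infty$.
\end{proof}

\section{Further remarks on the tiles}

Nothing in this section is needed for Theorem \ref{main}. We first show that the
areas of the tiles can be equalized. The tool is a planar case of the PL version
of Moser's theorem, due to Henriques and Pak \cite{HeP}. We need it with fixed
boundary values, so we include the elementary argument.

\begin{proposition}\label{area}
If $(G,o)$ in Theorem \ref{main} is amenable, then the tiling in {\rm(c)} can be
chosen so that every tile has area $1$.
\end{proposition}

\begin{proof}
Give each square $\tau_v$ its Lebesgue measure. It suffices to make every
$\phi_K$ area-preserving, and for singletons it already is. In the inductive
step, $\Omega(K)$ and $\Omega'(K)$ both have area $|K|$. If one of the discs
$D,D'$ in Lemma \ref{extend} has smaller area than the other, enlarge it
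continuously until their areas agree. The holed discs $A,A'$ in that lemma then
have equal area. Let $\phi:A\to A'$ be the extension constructed there.

Triangulate $A$ so that each triangle lies in one square and $\phi$ is affine on
it. The area on $A$ and the pullback of the area on $A'$ are both uniform on
each triangle, and they have the same total mass. It remains to carry the first
measure to the second by a PL homeomorphism of $A$ that fixes $\partial A$
pointwise. Since $A$ is connected, we can pass from one list of triangle masses
to the other by finitely many transfers between two triangles with a common
side, keeping all masses positive. So it is enough to treat one transfer, from
masses $(s,t)$ to masses $(s',t')$ with $s+t=s'+t'$.

Identify the two triangles, carrying the masses $(s,t)$, with the left and right
parts of the kite with vertices $(-s,0)$, $(0,1)$, $(t,0)$, $(0,-1)$, carrying
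Lebesgue measure. The horizontal diagonal cuts this kite into two triangles of
area $(s+t)/2$. Map them affinely onto the corresponding triangles of the kite
for $(s',t')$. This map preserves area and is affine on each of the four outer
sides. It therefore defines a homeomorphism of the union of our two triangles
that fixes its boundary and performs the transfer.
\end{proof}

In our construction, as in that of \cite{BT}, the tile of a vertex on an
infinite face is unbounded. It is remarked after \cite[Theorem 1.3]{BT} that the
tiles can be taken to be bounded. The next example shows that this requires an
additional hypothesis.

\begin{example}\label{unbounded}
In the binary tree of depth $n$, join the vertices of each generation into a
path from left to right. Let $(G,o)$ be the local weak limit as $n\to\infty$. It
is unimodular, planar and one-ended, and it consists of bi-infinite paths at
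levels $0,1,2,\dots$, where level $0$ comes from the leaves. It is also
amenable: let $U$ consist of the levels $m$ and higher, together with the
leftmost line of descendants of each vertex of level $m$.

Suppose that a locally finite tiling has adjacency graph $G$, and let $S_j$,
$j\in\Z$, be the tiles of level $0$ in order. Draw a simple bi-infinite broken
line $\ell$ through these tiles in order, crossing from each to the next through
a shared segment. By local finiteness, both tails of $\ell$ go to infinity. The
other tiles avoid $\ell$ and form a connected subgraph, so they all lie on one
side of $\ell$. On the other side, the two tails can be joined by a path in
general position that avoids any given ball. This path visits only tiles $S_j$,
and $j$ changes by $\pm1$ each time it moves to a different tile. So it meets
$S_0$, and $S_0$ is unbounded.
\end{example}

Finally, Lemma \ref{extend} gives no useful bound on distortion. Our proof
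therefore leaves open the question raised in \cite[Section 4]{BT} of how fast
the tail of the tile diameter can decay, in the cases where the tiles are
bounded.

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks,
\emph{Electron. J. Probab.} \textbf{12} (2007), 1454--1508.

\bibitem{BT} I. Benjamini and \'A. Tim\'ar, Invariant embeddings of unimodular
random planar graphs, \emph{Electron. J. Probab.} \textbf{26} (2021), article
99, 1--18. arXiv:1910.01614.

\bibitem{BH} M. Berm\'udez and G. Hector, Laminations hyperfinies et
rev\^etements, arXiv:math/0503350.

\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, Forcing
constructions and countable Borel equivalence relations, \emph{J. Symb. Log.}
\textbf{87} (2022).

\bibitem{HeP} A. Henriques and I. Pak, Volume-preserving PL-maps between
polyhedra, preprint (2004).

\bibitem{Hi} D. Hilbert, \"Uber die stetige Abbildung einer Linie auf ein
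Fl\"achenst\"uck, \emph{Math. Ann.} \textbf{38} (1891), 459--460.

\bibitem{HP} A. E. Holroyd and Y. Peres, Trees and matchings from point
processes, \emph{Electron. Commun. Probab.} \textbf{8} (2003), 17--27.

\bibitem{Me} T. Meyerovitch, Finite entropy for multidimensional cellular
automata, arXiv:math/0703167.

\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins
University Press, 2001.

\bibitem{Mo} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3},
Springer, 1977.

\bibitem{T1} \'A. Tim\'ar, One-ended spanning trees in amenable unimodular
graphs, \emph{Electron. Commun. Probab.} \textbf{24} (2019).

\bibitem{T2} \'A. Tim\'ar, A nonamenable ``factor'' of a Euclidean space,
\emph{Ann. Probab.} \textbf{49} (2021). arXiv:1712.08210.

\bibitem{T3} \'A. Tim\'ar, Unimodular random one-ended planar graphs are sofic,
arXiv:1910.01307.

\bibitem{TT} \'A. Tim\'ar and L. M. T\'oth, A full characterization of invariant
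embeddability of unimodular planar graphs, arXiv:2101.12709.

\end{thebibliography}

\end{document}
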